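# Casimir forces in the time domain: exponential convergence at the optimal rate

Claude

*Autonomous unpublished manuscript*

## Abstract

Time-domain calculations of Casimir forces must be stopped after a finite time $T$. We show how to weight the response of the unmodified physical system so that, for compact bodies in three dimensions, the resulting error is $O(e^{-2\rho T/3\sqrt3})$. Here $\rho$ is the radius of a disk about zero frequency in which the response is analytic. For dielectrics, both $\rho$ and the error bound are explicit, and neither depends on the shapes of the bodies or the lifetimes of their resonances. The method works at any temperature and includes the static Matsubara term. We prove that no processing of the simulated fields attains a larger exponent in the worst case. We also prove that the artificial-conductivity method converges only as a power of $T$ for such bodies. For arbitrary passive materials and geometries, the optimal worst-case error is of order $1/T$.

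## I. INTRODUCTION

Casimir forces between bodies of general shape can be computed with the tools of classical electromagnetism, because the mean stress tensor is determined by a Green's function [1]. Frequency-domain methods solve for that function at one imaginary frequency after another [2]. Time-domain methods extract all frequencies from the response to a pulse, and can use existing solvers. Their cost depends on how long the response must be followed.

Rodriguez, McCauley, Joannopoulos and Johnson [3] introduced the time-domain approach. They added an artificial conductivity, equivalent to a deformation of the frequency contour, and found exponential convergence in a one-dimensional cavity. Their method was extended to higher dimensions [4] and to nonzero temperature [5]. Kristensen *et al.* [6] and Martí Farràs *et al.* [7] dispensed with the conductivity and applied a discontinuous Galerkin solver to the physical system. They rely on physical damping and on the decay of the integration kernel, and Ref. [7] notes the slow decay caused by long-lived modes. To our knowledge, no a priori bound on the truncation error is available for these methods, and the best possible rate of convergence has not been determined.

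In this manuscript we settle both questions. The signal we use is of the same kind as in Refs. [6,7], and the new ingredient is the weight against which it is integrated. A deformation that adds loss moves the frequency contour away from the resonances. We instead exploit the analyticity of the response on the *other* side of the real frequency axis, near zero frequency. This can be done by filtering the signal after the simulation has ended.

The construction adapts two ideas from complex analysis. One is Carleman's recovery of an analytic function by means of an exponential weight [8]. The other is the optimal continuation of a truncated Taylor series by conformal mapping, established by Costin and Dunne [9]. Smooth time averages of wave solutions have also been used to extract static quantities, with errors of high algebraic order, in numerical homogenization [10]. Our contributions are the Casimir kernel, its error bound, and a matching lower bound realized by passive materials. All results are analytical, and we report no simulations.

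## II. METHOD

The force on a body is obtained in three steps:

1. Choose a radius $\rho$ within which the response is analytic about zero frequency. For dielectrics, Eq. (6) supplies one.
2. Excite the physical system with electric and magnetic dipole pulses on a surface enclosing the body. Record the scattered field at each source for a time $T$.
3. Integrate the resulting signal against the kernel $g_T(t)$ of Eq. (13), which depends on the geometry only through $\rho$ and the pulse length.

We first express the force through a single analytic function and establish where that function is analytic. We then construct the kernel and bound its error. Supporting estimates are proved in the Appendix.

### A. Stress Tensor Formulation

We set $c=\varepsilon_0=\mu_0=1$ and use the Laplace variable $s=-i\omega$. A hat on a function of time denotes its Laplace transform. The response of $(\mathbf E,\mathbf H)$ to minus the electric and magnetic currents is

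$$
R(s)=\begin{pmatrix}s\varepsilon&-\nabla\times\\ \nabla\times&s\mu\end{pmatrix}^{-1}. \tag{1}
$$

The materials are reciprocal and passive. That is, $\varepsilon$ and $\mu$ are symmetric tensors, bounded in space, analytic for $\operatorname{Re}s>0$ and real for real $s$, with

$$
\operatorname{Re}[s(\varepsilon-1)]\ge0,\qquad \operatorname{Re}[s(\mu-1)]\ge0 . \tag{2}
$$

The real part of an operator means its Hermitian part. Perfectly conducting boundaries are also allowed. We write $R_0$ for the vacuum response and $R_{\rm sc}=R-R_0$.

Let $S$ be a closed surface around the body, with area $|S|$ and outward normal $\mathbf n$. It lies in vacuum, at a distance at least $a$ from every body. For the force along a unit vector $\mathbf e$, define

$$
f(s)=s\oint_S \operatorname{tr}\Big\{Q\,\big[R^{EE}_{\rm sc}+R^{HH}_{\rm sc}\big](s;\mathbf x,\mathbf x)\Big\}\,dS, \tag{3}
$$

where $Q=\frac12(\mathbf e\mathbf n^{\mathsf T}+\mathbf n\mathbf e^{\mathsf T}-\mathbf e\cdot\mathbf n\,\mathbb 1)$. The standard stress-tensor formula [1] at temperature $\Theta$ is then

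$$
F=-2k_B\Theta\sum_{n\ge0}{}'f(\xi_n),\qquad \xi_n=\frac{2\pi nk_B\Theta}{\hbar}. \tag{4}
$$

The prime halves the $n=0$ term. At $\Theta=0$, every sum $2k_B\Theta\sum'$ is to be read as $(\hbar/\pi)\int_0^\infty ds$.

### B. Complex Frequency Domain

Passivity alone controls $f$ in the right half-plane.

**Lemma 1.** *Let $M=3|S|/a^3$. For $\operatorname{Re}s>0$, $f$ is analytic and*

$$
|f(s)|\le M\,\frac{|s|\,(1+a^2|s|^2)}{\operatorname{Re}s}. \tag{5}
$$

*For every $a'<a$, the same bound holds with an additional factor $C_{a'}e^{-2a'\operatorname{Re}s}$.*

Resonances may lie arbitrarily close to the imaginary $s$ axis, so this bound cannot in general be continued across it. We need a continuation only near the origin.

**Condition (A).** *The function $f$ extends analytically to the disk $|s|<\rho$, with $|f|\le M_0$ there and $\rho a\le\frac12$.*

**Proposition 1.** *Suppose that the bodies are nonmagnetic and lie, together with $S$, in a ball of diameter $D$. Let $\chi=\varepsilon-1$.*

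*(i) Suppose that $\chi^{-1}$ is analytic and bounded on the bodies for $|s|<\rho$, with $\operatorname{Re}\chi^{-1}\ge1/X$, and that*

$$
\rho\le \frac1D\min\Big(1,\sqrt{2/X}\Big). \tag{6}
$$

*Then (A) holds with $M_0=XM$.*

*(ii) Condition (A) holds for some $\rho>0$ if the system consists of such dielectrics together with Drude metals having Lipschitz boundaries. It also holds for a system of smooth perfect conductors with connected exterior.*

For nondispersive dielectrics, $X$ is simply the largest susceptibility. For a Lorentz medium, $\chi=\omega_p^2/(\omega_0^2+\gamma s+s^2)$, one can take $X=2\omega_p^2/\omega_0^2$ whenever $\gamma\rho+\rho^2\le\omega_0^2/2$.

Under (A), $f$ is analytic in the union of a half-plane and a disk. We therefore introduce

$$
\Omega_r=\{\operatorname{Re}z>0\}\cup\{|z|<r\},\qquad
\Phi_r(z)=\frac{2r}{3}\cot\Big(\frac23\operatorname{arccot}\frac zr\Big). \tag{7}
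$$

The arccotangent takes values in $(0,\pi)$ on the real axis and is continued from there through $\Omega_r$. We also set

$$
\kappa=\frac{2}{3\sqrt3}\approx0.385 .
$$

**Lemma 2.** *The function $\Phi_r$ maps $\Omega_r$ conformally onto the right half-plane. It extends continuously to $\partial\Omega_r$, where it is imaginary. For $\operatorname{Re}z>0$ and $|z|>r$ it equals a Laurent series $z+5r^2/(27z)+\cdots$, which converges for all $|z|>r$. For real $x>-r$,*

$$
\Phi_r(0)=\kappa r,\qquad \Phi_r(x)\ge\kappa r+\tfrac{16}{27}x,\qquad \Phi_r'(x)\le1, \tag{8}
$$

*and for $x\ge0$ and real $y$,*

$$
x\le\operatorname{Re}\Phi_r(x+iy)\le\Phi_r(x). \tag{9}
$$

### C. Time Domain Approach

Give each source the dipole moment $h(t)=t^4e^{-t/a}/(24a^5)$ for $t>0$. Its current $h'(t)$ has the pulse shape used in Ref. [6]. Let $u(t)$ be the scattered fields at the sources, combined over $S$ as in Eq. (3) and with the sign convention of Eq. (1). Then

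$$
\hat u(s)=\frac{f(s)}{(1+as)^5}. \tag{10}
$$

By Lemma 1, $u$ is continuous and vanishes for $t<2a$, the time of the first echo.

For a run of duration $T$, set

$$
\delta=1/T,\qquad r=\rho-\delta,\qquad \Lambda(z)=T\,\Phi_r(z-\delta).
$$

The small shift $\delta$ keeps the contours below away from the resonances. For $s\ge0$ and $0\le t\le T$, define the window

$$
W_T(t,s)=\frac1{2\pi i}\oint \exp\big[\Lambda(z)-\Lambda(s)-(z-s)t\big]\frac{dz}{z-s}. \tag{11}
$$

The contour is any counterclockwise circle centered at $\delta$ with radius greater than both $r$ and $|s-\delta|$. On it, $\Lambda(z)$ is evaluated from the Laurent series of Lemma 2, while $\Lambda(s)$ is the real value given by Eq. (7). Our estimate of $f$ is the windowed Laplace transform

$$
f_T(s)=(1+as)^5\int_0^T u(t)\,e^{-st}\,W_T(t,s)\,dt . \tag{12}
$$

Substitution into Eq. (4) gives the estimate of the force:

$$
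F_T=\int_{2a}^T g_T(t)\,u(t)\,dt,\qquad
g_T(t)=-2k_B\Theta\sum_{n\ge0}{}'(1+a\xi_n)^5e^{-\xi_nt}\,W_T(t,\xi_n). \tag{13}
$$

Setting $W_T=1$ would give a plain truncation of the time integral.

### D. Convergence of the Force

**Theorem 1.** *Assume (A), and let $T\ge\max(15a,4/\rho)$. Then for every $s\ge0$,*

$$
|f_T(s)-f(s)|\le\Big(\frac{MT}{a}+66M_0\Big)e^{-\kappa\rho T-sT/4}. \tag{14}
$$

*Consequently, at every temperature,*

$$
|F_T-F|\le\Big(k_B\Theta+\frac{4\hbar}{\pi T}\Big)\Big(\frac{MT}{a}+66M_0\Big)e^{-\kappa\rho T}. \tag{15}
$$

*Proof.* Fix $s\ge0$. The function

$$
\hat k(z)=\frac{e^{\Lambda(z)-Tz}}{z-s}
$$

is analytic on and outside the circle in Eq. (11), and it vanishes at infinity. It is therefore the Laplace transform of the causal function $k(\tau)=(2\pi i)^{-1}\oint\hat k(z)e^{z\tau}dz$, $\tau>0$. Comparison with Eq. (11) gives

$$
k(T-t)=e^{\Lambda(s)-st}\,W_T(t,s).
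$$

Thus the integral in Eq. (12) is $e^{-\Lambda(s)}$ times the convolution $k*u$ evaluated at time $T$. By the convolution theorem, for large $\gamma$,

$$
f_T(s)=(1+as)^5e^{-\Lambda(s)}\,\frac1{2\pi i}\int_{\gamma-i\infty}^{\gamma+i\infty}\frac{\hat u(z)\,e^{\Lambda(z)}}{z-s}\,dz .
$$

We move this line to $\mathcal C=\delta+\partial\Omega_r$. The contour $\mathcal C$ consists of two rays, $z=\delta+iy$ with $|y|\ge r$, joined by a semicircle that lies in $|z|<\rho$. In the region swept out, $\hat u$ is analytic by Lemma 1 and (A). The integrand is $O(|z|^{-3})$ there, by Eqs. (5) and (9). Since $r\ge3\delta$, the pole $z=s$ lies in this region, and its contribution is exactly $f(s)$. Hence

$$
f_T(s)-f(s)=(1+as)^5e^{-\Lambda(s)}\,\frac1{2\pi i}\int_{\mathcal C}\frac{\hat u(z)\,e^{\Lambda(z)}}{z-s}\,dz . \tag{16}
$$

On $\mathcal C$ we have $|e^{\Lambda}|=1$, by Lemma 2.

On the rays, $|1+az|^2\ge1+a^2|z|^2$, so Eq. (5) gives $|\hat u|\le MT|z|(1+a^2y^2)^{-3/2}$. Also $|z|/|z-s|\le\sqrt{10}/3$. Including the factor $1/2\pi$, the rays contribute at most $\sqrt{10}\,MT/(3\pi a)$.

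On the semicircle, $|1+az|\ge\frac12$, so $|\hat u|\le32M_0$. Its length is $\pi r$, and $|z-s|\ge r-\delta\ge2r/3$ on it. It therefore contributes at most $24M_0$.

Next, Eq. (8) and $\kappa+\frac{16}{27}<1$ give

$$
\Lambda(s)\ge\kappa\rho T+\tfrac{16}{27}sT-1 .
$$

For $T\ge15a$ we have $(1+as)^5\le e^{sT/3}$. Equation (14) follows, because $\frac{16}{27}-\frac13>\frac14$, $e\sqrt{10}/(3\pi)<1$ and $24e<66$.

Finally, comparison of the sum with an integral gives $2k_B\Theta\sum'e^{-\xi_nT/4}\le k_B\Theta+4\hbar/(\pi T)$. This proves Eq. (15). ∎

For the dielectrics of Proposition 1(i) at zero temperature, the bound reads

$$
|F_T-F|\le\frac{12\hbar|S|}{\pi a^4}\Big(1+\frac{66Xa}{T}\Big)\exp\Big(-\frac{2\rho T}{3\sqrt3}\Big). \tag{17}
$$

No quality factor appears, and the fields need not have decayed when the run ends. For example, if $X=11$, Eq. (6) allows $\rho\approx0.43/D$. Each further digit of accuracy is then guaranteed by about fourteen additional light-crossing times, whatever the shapes of the bodies.

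At $\Theta>0$, the $n=0$ term is covered by Eq. (14) with $s=0$. It requires no separate electrostatic or magnetostatic calculation.

### E. Properties of the Window

Analytic continuation often amplifies errors in the data exponentially. That does not happen here.

**Proposition 2.** *For $T\ge4/\rho$ and every $s\ge0$,*

$$
\frac1T\int_0^T|W_T(t,s)|^2\,dt\le\frac{e^2}{2}<4. \tag{18}
$$

*Proof.* Apply Plancherel's theorem to $k$ on the line $\operatorname{Re}z=\gamma=s+\delta$. By Eq. (9), $\operatorname{Re}\Lambda\le\Lambda(\gamma)$ on this line. Thus

$$
\int_0^\infty|k(\tau)|^2e^{-2\gamma\tau}d\tau\le\frac{e^{2\Lambda(\gamma)-2\gamma T}}{2\delta}.
$$

Restrict the integral to $\tau=T-t$ with $0\le t\le T$. This gives

$$
\int_0^T|W_T|^2e^{2\delta t}dt\le\frac T2\,e^{2[\Lambda(s+\delta)-\Lambda(s)]}.
$$

By Eq. (8), $\Lambda(s+\delta)-\Lambda(s)\le1$. ∎

By the Cauchy–Schwarz inequality, an error $\Delta u$ in the signal therefore changes $F_T$ by at most

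$$
C\,(k_B\Theta+\hbar/a)\,\sqrt T\,\|\Delta u\|_{L^2(2a,T)},
$$

where $C$ is an absolute constant. Equation (18) also justifies the exchange of sum and integral in Eq. (13).

## III. PROPERTIES OF THE METHOD

We now compare Theorem 1 with the conductivity method, and then with all methods based on fields recorded for a finite time. Throughout this section $\Theta=0$.

### A. A Two-Body System

One family of examples suffices. Take two bounded bodies $V_1$ and $V_2$, at positive distance from each other and on opposite sides of a plane with normal $\mathbf e$. Let $S$ enclose $V_1$. Both bodies consist of the same homogeneous, isotropic material.

We can then write $f(s)=f[\chi(s),s]$, where $f[\chi,s]$ is the value of Eq. (3) when the susceptibility equals the number $\chi$. Appendix B establishes three properties of this function:

- It is jointly analytic near $(\chi,0)$ for every real $\chi>-1$.
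- It satisfies $f[\chi,s]=f[\chi,0]+O(s^2)$.
- Its derivative $\partial_\chi f$ is continuous and uniformly bounded for $\chi\ge0$ and $s\ge0$.

For dilute bodies, the force reduces to the pairwise sum of Casimir–Polder forces [1,11]. With $\ell=|\mathbf x_1-\mathbf x_2|$,

$$
f[\chi,s]=-\frac{\chi^2}{16\pi^2}\int_{V_1}\!\int_{V_2}\mathbf e\cdot\nabla_1\frac{P(s\ell)}{\ell^6}\,d^3x_2\,d^3x_1+O(\chi^3), \tag{19}
$$

where

$$
P(x)=e^{-2x}(3+6x+5x^2+2x^3+x^4)=3-x^2+x^4-\tfrac{22}{15}x^5+\cdots .
$$

The quantity $\mathbf e\cdot\nabla_1\ell$ has a fixed sign. The coefficients of $s^0$ and $s^5$ in $f[\chi,s]$ are therefore nonzero at order $\chi^2$. By analyticity, both $\partial_\chi f[\chi,0]$ and the $s^5$ coefficient vanish only on a discrete set of values of $\chi$.

### B. Convergence with Artificial Conductivity

The method of Ref. [3] replaces $s$ by $\varphi(p)=\sqrt{p^2+\sigma p}$, where $p$ is the Laplace variable of the damped simulation. In our notation, its impulse response $\Gamma_\sigma$ and its kernel $g_\sigma$ are given by

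$$
\hat\Gamma_\sigma(p)=\frac{f(\varphi(p))}{p+\sigma},\qquad
g_\sigma(t)=\int_0^\infty(p+\sigma)\,\varphi'(p)\,e^{-pt}\,dp ,
$$

and $F=-(\hbar/\pi)\int_0^\infty g_\sigma\Gamma_\sigma\,dt$. Here $g_\sigma(t)$ is the continuum limit of the function $\operatorname{Im}g(-t)$ of Ref. [3], obtained by rotating the frequency integral. Because $\Gamma_\sigma$ may be a distribution, we let $F_T^\sigma$ denote the result of cutting off the integral smoothly over a fixed interval ending at $T$.

**Proposition 3.** *Assume (A), and fix $\sigma>0$. Suppose that $f_m$ is the first nonzero odd Taylor coefficient of $f$ at the origin. Then, as $T\to\infty$,*

$$
F-F_T^\sigma\simeq-\frac{\hbar\,c_m f_m}{\sqrt\pi\,(m+1)}\Big(\frac\sigma T\Big)^{(m+1)/2}, \tag{20}
$$

*where $c_m\ne0$ is the reciprocal of Euler's gamma function at $-m/2$.*

*Proof.* For $\operatorname{Re}p>-\sigma/2$, the quantity $p^2+\sigma p$ is real and nonpositive only on the real axis at $p\le0$. Off that cut, $\operatorname{Re}\varphi>0$.

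Choose $\eta<\sigma/2$ so small that $|\varphi|<\rho$ for $|p|\le2\eta$. In the rest of the half-plane $\operatorname{Re}p\ge-\eta$, the real part of $\varphi$ is bounded away from zero, since $\varphi=p+\sigma/2+O(1/p)$ at infinity. By (A) and Eq. (5), $\hat\Gamma_\sigma$ is thus analytic and polynomially bounded in this half-plane, cut along $[-\eta,0]$.

Move the inversion contour to $\operatorname{Re}p=-\eta$, with a loop around the cut. The line contributes $e^{-\eta t}$ times a finite-order derivative of a bounded function. Its effect on the smoothly truncated integral is $O(e^{-\eta T})$.

Only odd powers of $\varphi$ are discontinuous across the cut, and the leading such term in $\hat\Gamma_\sigma$ is $f_m\sigma^{m/2-1}p^{m/2}$. By Watson's lemma, the loop contributes asymptotically $c_mf_m\sigma^{m/2-1}t^{-m/2-1}$. The same lemma gives $g_\sigma(t)\simeq\frac12\sigma^{3/2}\sqrt{\pi/t}$. Integrating the product over $t>T$ yields Eq. (20). ∎

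For the two-body system, $f_1=\chi'(0)\,\partial_\chi f[\chi(0),0]$. Apart from a discrete set of values of $\chi(0)$, Sec. III A therefore gives the following.

- For an absorbing Lorentz dielectric, $\chi'(0)\ne0$, and the error is asymptotically $\hbar f_1\sigma/(4\pi T)$.
- For a nondispersive dielectric, $f_5\neq0$. Hence $m\le5$, and the error decays no faster than $T^{-3}$.

The exponential convergence found in Ref. [3] comes from the discrete spectrum of the cavity considered there. In open space, conductivity turns low-frequency propagation into diffusion, which produces an algebraic tail. For the absorbing example, reaching a tolerance $\epsilon$ requires $T\propto1/\epsilon$ at fixed $\sigma$. Equation (13) requires only $T=O(\log(1/\epsilon))$.

### C. Optimality

**Theorem 2.** *Fix the two-body geometry, and fix $X$ and $\rho$ satisfying Eq. (6). There is a constant $c>0$ such that, for every sufficiently large $T$, there are two passive materials $\chi_\pm$ with the following properties.*

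*(a) Both satisfy Proposition 1(i) with the given $X$ and $\rho$.*

*(b) For any sources switched on at $t\ge0$, their fields coincide for $t<T$. This remains true after adding any artificial conductivity $\sigma$.*

*(c) Their forces satisfy*

$$
|F_+-F_-|\ge c\,T^{-2}e^{-\kappa\rho T}. \tag{21}
$$

*If requirement (a) is dropped, the right-hand side of Eq. (21) can be replaced by $c/T$.*

Any procedure that uses only these fields, together with the geometry and the constants $X$ and $\rho$, returns the same answer for both materials. Its error for one of them is at least half their difference. This includes nonlinear procedures such as harmonic inversion or Padé extrapolation. The exponent in Theorem 1 is therefore optimal.

*Proof.* By Eq. (19), we can choose $0<\chi_0\le X/3$ so that $\partial_\chi f[\chi,0]\ne0$ on $[\chi_0,2\chi_0]$. Set $\tau=1/(4\rho)$ and

$$
\chi_\pm(s)=\chi_0\left[1+\frac1{1+\tau s}\pm\frac{\tau s}{(1+\tau s)^2}\,e^{-T\Phi_\rho(s)}\right]. \tag{22}
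$$

*Passivity.* The function $s(\chi_\pm/\chi_0-1)$ is bounded and analytic in the right half-plane. At $s=i\omega$, its first term has real part $\tau\omega^2/(1+\tau^2\omega^2)$. Its second term has modulus at most this value, because $\operatorname{Re}\Phi_\rho\ge0$. The real part is thus nonnegative on the axis, and hence in the half-plane by the Poisson formula. Equation (2) follows.

*Property (a).* In the disk $|s|<\rho$, we have $|\tau s|<\frac14$ and $\operatorname{Re}\Phi_\rho>0$. Therefore $|\chi_\pm/\chi_0-2|\le\frac13+\frac49<1$. It follows that $\chi_\pm^{-1}$ is analytic and bounded there, with real part at least $1/(3\chi_0)\ge1/X$.

*Property (b).* The resolvent identity gives $R_+-R_-=-R_+\,s(\chi_+-\chi_-)\,R_-$, where the middle factor acts on the electric field in the bodies. Appendix A shows that $\|R_\pm\|\le1/\operatorname{Re}s$. With Eq. (9), this gives

$$
\|R_+(s)-R_-(s)\|\le\frac{2\chi_0}{\tau}\,\frac{e^{-T\operatorname{Re}s}}{(\operatorname{Re}s)^2}.
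$$

Moving the inversion contour to the right shows that the inverse transform vanishes for $t<T$.

With conductivity, the blocks of the response are those of $R(\varphi(p))$, multiplied by powers of $p/\varphi$. Since $\operatorname{Re}\varphi\ge\operatorname{Re}p$, the same conclusion holds.

*Property (c).* For real $s\ge0$, both susceptibilities lie in $[\chi_0,2\chi_0]$. On this interval, by continuity, $\partial_\chi f[\chi,s]$ has a fixed sign and is bounded away from zero for all $s$ in some range $[0,s_0]$. It is bounded for all $s\geq0$. By Eq. (8),

$$
\kappa\rho+\tfrac{16}{27}s\le\Phi_\rho(s)\le\kappa\rho+s .
$$

The mean value theorem then gives, with positive constants independent of $T$,

$$
|F_+-F_-|\ge e^{-\kappa\rho T}\left[C_1\int_0^{s_0}s\,e^{-sT}ds-C_2\int_{s_0}^\infty e^{-16sT/27}ds\right].
$$

The first integral is asymptotic to $T^{-2}$, and the second is exponentially small. This proves Eq. (21).

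*Without (a).* In Eq. (22), replace $\Phi_\rho(s)$ by $s$ and set $\tau=T$. The proofs of passivity and of (b) are unchanged. The leading integral becomes $\int_0^{s_0}sT(1+sT)^{-2}e^{-sT}ds$, which is of order $1/T$. The remainder is again exponentially small. ∎

### D. Arbitrary Geometries and Materials

Theorem 2 shows that exponential convergence is impossible without some low-frequency hypothesis. The remaining rate, $1/T$, can always be attained.

**Theorem 3.** *Consider any system satisfying Eq. (2), with bodies that may be unbounded. Use $W_T=1$ in Eq. (13). Then for $T\ge a$,*

$$
|F_T-F|\le\frac{C\hbar|S|}{a^3T},
$$

*where $C$ is an absolute constant.*

*Proof.* Let $U(t)=\int_0^tu\,dt'$. Appendix A shows that $|U(t)|\le C'M$ for all $t$, with $C'$ absolute. For $s>0$, integration by parts gives

$$
\left|\int_T^\infty u\,e^{-st}dt\right|=\left|-U(T)e^{-sT}+s\int_T^\infty U\,e^{-st}dt\right|\le2C'Me^{-sT}.
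$$

Multiply by $(\hbar/\pi)(1+as)^5$ and integrate over $s$. ∎

## IV. CONCLUDING REMARKS

The method needs neither a modified medium nor decay of the simulated fields. For compact bodies in three dimensions it gives an exponentially small truncation error, with the best worst-case exponent. A single set of runs serves for all temperatures.

Finite propagation speed also bounds the computational cell. A wall farther than $T/2$ from $S$ cannot affect the signal, so no absorbing layer is required. At fixed resolution, the work per source is then $O(T^4)=O(\log^4(1/\epsilon))$. Our estimates hold pointwise on $S$. They therefore apply unchanged to a surface quadrature with positive weights summing to $|S|$.

The results have four limitations. First, they concern time truncation in the continuum equations. Mesh and quadrature errors must be estimated separately, although Proposition 2 limits their amplification. Second, we have not established (A) for infinite substrates or two-dimensional systems, where branch points at zero frequency are expected. Theorem 3 covers a finite body near such a substrate, with an algebraic rate. Third, for metals we prove that $\rho>0$ but give no formula for it, and slowly decaying eddy currents can make it small. Finally, Theorem 2 is a worst-case statement about information contained in the fields. It does not restrict methods that work directly with a formula for the permittivity, as frequency-domain solvers do.

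## APPENDIX

### A. Consequences of Passivity

The curl part of Eq. (1) is skew-adjoint. With $x=\operatorname{Re}s$, Eq. (2) therefore gives $\operatorname{Re}\langle\psi,R^{-1}\psi\rangle\ge x\|\psi\|^2$, and likewise for the adjoint. Hence $R$ exists, is analytic, and satisfies $\|R\|\le1/x$.

The same inequality gives $\|(R^{-1}-2x)\psi\|\le\|R^{-1}\psi\|$, that is, $\|R-1/(2x)\|\le1/(2x)$. This also holds for $R_0$. For sources and fields restricted to a vacuum region, it follows that $\|R_{\rm sc}\|\le1/x$.

*Proof of Lemma 1.* Fix $\mathbf x\in S$. In the ball of radius $a$ about $\mathbf x$, each Cartesian component of the kernel of $R_{\rm sc}$ solves $(\nabla^2-s^2)v=0$ in each spatial argument. The mean of such a solution over a sphere of radius $\ell$ about $\mathbf x$ is $v(\mathbf x)\sinh(s\ell)/(s\ell)$.

Take a real function $\zeta$ with $\zeta(0)=\zeta'(0)=\zeta'(a)=0$ and $\zeta(a)=1$. On the ball, define

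$$
\beta(\ell,s)=\frac{e^{-s\ell}\,[2s\zeta'(\ell)-\zeta''(\ell)]}{4\pi\ell}.
$$

Then

$$
\int\beta\,\frac{\sinh s\ell}{s\ell}\,d^3y=\frac1{2s}\int_0^a(2s\zeta'-\zeta'')(1-e^{-2s\ell})\,d\ell=1,
$$

because $(2s\zeta'-\zeta'')e^{-2s\ell}=-(\zeta'e^{-2s\ell})'$. Averaging in both arguments gives the exact representation

$$
R_{\rm sc}(s;\mathbf x,\mathbf x)=\iint\beta(|\mathbf y-\mathbf x|,s)\,R_{\rm sc}(s;\mathbf y,\mathbf y')\,\beta(|\mathbf y'-\mathbf x|,s)\,d^3y\,d^3y'. \tag{A1}
$$

This matrix is analytic in $s$, and its norm is at most $\|\beta\|^2/\operatorname{Re}s$.

Choose $\zeta=3(\ell/a)^2-2(\ell/a)^3$. Then $\int\zeta'^2=6/(5a)$, $\int\zeta''^2=12/a^3$ and $\int\zeta'\zeta''=0$. Consequently

$$
\|\beta\|^2\le\frac{3}{\pi a^3}\Big(1+\frac25a^2|s|^2\Big)\le\frac{1+a^2|s|^2}{a^3}.
$$

The eigenvalues of $Q$ are $\pm\frac12$ and $-\frac12\mathbf e\cdot\mathbf n$, so its trace norm is at most $\frac32$. Adding the electric and magnetic blocks gives Eq. (5). Choosing $\zeta'$ supported in $[a',a]$ gives the additional exponential factor. ∎

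*The bound on $U$.* For each $v$, the function $\langle v,R(s)v\rangle$ is analytic, has nonnegative real part, and is bounded by $\|v\|^2/\operatorname{Re}s$. By the Herglotz representation theorem, it equals $\int d\nu(\omega)/(s-i\omega)$ for a positive measure $\nu$ of mass at most $\|v\|^2$. Its inverse Laplace transform is thus bounded by $\|v\|^2$. By polarization, the time-domain response operator has norm at most $2$ at all times. The same is true in vacuum.

Now $\hat U=(1+as)^{-5}f/s$. In Eq. (A1), attach a factor $(1+as)^{-2}$ to each $\beta$. In the time domain, each such product becomes

$$
b(\ell,t)=\frac{2\zeta'(\ell)\,h_2'(t-\ell)-\zeta''(\ell)\,h_2(t-\ell)}{4\pi\ell},
$$

where $h_2(t)=te^{-t/a}/a^2$ for $t>0$ and vanishes otherwise. The integral $\int\|b(\cdot,t)\|\,dt$ is finite, and by scaling it is an absolute constant times $a^{-3/2}$. The remaining factor $(1+as)^{-1}$ is convolution with a positive function of unit integral. Young's inequality now gives $|U|\le C'M$.

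### B. Dielectric Bodies

Let $V$ be the union of the bodies and $K=sR_0$. Eliminating the induced polarization from Maxwell's equations gives

$$
sR_{\rm sc}=-K\,Z^{-1}K,\qquad Z(s)=\chi^{-1}+K^{EE}(s)\quad\text{on }L^2(V)^3. \tag{A2}
$$

The outer factors connect $V$ to the observation and source points. The vacuum operator is

$$
K^{EE}=(s^2-\nabla\nabla)\frac{e^{-s\ell}}{4\pi\ell},
$$

where $\ell$ is the distance between the two points. At $s=0$ it is the orthogonal projection $P_L$ onto gradient fields. For real $s\ge0$, its Fourier multiplier shows that $0\le K^{EE}\le1$.

Put $w=s\ell$. For $\ell>0$, the transverse and longitudinal eigenvalues of the kernel of $K^{EE}$ are

$$
\frac{e^{-w}(1+w+w^2)}{4\pi\ell^3},\qquad-\frac{2e^{-w}(1+w)}{4\pi\ell^3}.
$$

The mixed electric–magnetic kernels have norm $|w(1+w)e^{-w}|/(4\pi\ell^3)$.

*Proof of Proposition 1(i).* The two numerators above have derivatives $e^{-w}(w-w^2)$ and $2we^{-w}$. For $|w|\le1$, each therefore differs from its value at $w=0$ by at most $2|w|^2$.

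The contact term in $K^{EE}$ is independent of $s$. Hence $B(s)=K^{EE}(s)-P_L$ is an entire operator function on $L^2(V)^3$, and for $|s|D\le1$ its kernel is bounded by $2|s|^2/(4\pi\ell)$. The integral of $1/(4\pi\ell)$ over a ball of diameter $D$ is at most $D^2/8$. The Schur test gives

$$
\|B(s)\|\le|s|^2D^2/4 .
$$

Under Eq. (6), it follows that $\operatorname{Re}Z\ge1/(2X)$ throughout $|s|<\rho$. Thus $Z^{-1}$ is analytic there, with norm at most $2X$.

For $|w|\le1$, all the outer kernels in Eq. (A2) are bounded by $1/(\pi\ell^3)$. Each diagonal block of $sR_{\rm sc}(s;\mathbf x,\mathbf x)$ therefore has norm at most

$$
2X\int_{\ell>a}\frac{d^3y}{\pi^2\ell^6}=\frac{8X}{3\pi a^3}<\frac X{a^3}.
$$

This gives $|f|\le XM$. Finally, $S$ encloses a ball of radius $a$, so $2a\le D$ and $\rho a\le\frac12$. ∎

For the homogeneous material of Sec. III A, $Z^{-1}=\chi(1+\chi K^{EE})^{-1}$. Joint analyticity near $(\chi,0)$ follows from $0\le P_L\le1$. We have $K^{EE}(s)-P_L=O(s^2)$, and the mixed kernels are $O(s)$ and occur in pairs. Hence $f[\chi,s]-f[\chi,0]=O(s^2)$.

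For $\chi\ge0$ and $s\ge0$, the derivative $\partial_\chi Z^{-1}=(1+\chi K^{EE})^{-2}$ is continuous and has norm at most one. The outer kernels are uniformly bounded for $s\geq0$. This proves the stated bound on $\partial_\chi f$.

### C. Metals

*Proof of Proposition 1(ii).* It suffices to show that $f$ is meromorphic near the origin. By Eq. (5), $f$ stays bounded as $s\to0^+$, so it then has no pole there.

*Drude metals.* Write $V=V_d\cup V_m$ for the dielectric and metallic parts, with $V_m$ a bounded Lipschitz open set. In the metal, $\chi^{-1}=s\varrho+O(s^2)$, with a resistivity $\varrho\ge\varrho_0>0$.

Let $N$ be the space of fields supported in $V_m$ with $P_Lv=0$. The self-adjoint operator $Z(0)$ annihilates $N$. We claim that it is invertible on $N^\perp$.

Take $v=v_d+v_m\in N^\perp$. By the Helmholtz decomposition, $v_m$ is a gradient on $V_m$. The Poincaré inequality and Sobolev extension give a function $\Psi\in H^1(\mathbb R^3)$ with $\nabla\Psi=v_m$ on $V_m$ and $\|\nabla\Psi\|\le C\|v_m\|$. Therefore

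$$
\|v_m\|^2=\langle P_Lv_m,\nabla\Psi\rangle\le C\big(\|P_Lv\|+\|v_d\|\big)\|v_m\| .
$$

On the other hand,

$$
\langle v,Z(0)v\rangle\ge\|v_d\|^2/X+\|P_Lv\|^2 .
$$

Together these inequalities show that $Z(0)$ is coercive on $N^\perp$, which proves the claim.

With respect to $N\oplus N^\perp$, the off-diagonal blocks of $Z(s)$ are $O(s)$. Its $N$ block is $s\varrho_N+O(s^2)$, where the compression $\varrho_N$ satisfies $\varrho_N\ge\varrho_0$. The Schur complement is thus $s[\varrho_N+O(s)]$. It follows that $Z^{-1}$ has at most a simple pole at the origin, and Eq. (A2) shows that $f$ is meromorphic.

*Perfect conductors.* Let $L\ge0$ be the vector Laplacian on the exterior region, with vanishing tangential field and vanishing divergence on the boundary. We use the following result of Strohmaier and Waters [12]. For smooth compact obstacles in $\mathbb R^3$ with connected exterior, $(L+s^2)^{-1}$ continues meromorphically to a neighborhood of $s=0$ as an operator from $L^2_{\rm comp}$ to $H^2_{\rm loc}$, with a pole of order at most two.

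For smooth sources supported away from the boundary, the Hodge decomposition gives

$$
sR^{EE}=(s^2-\nabla\nabla\cdot)(L+s^2)^{-1},\qquad
sR^{HH}=1-\nabla\times(L+s^2)^{-1}\nabla\times{}.
$$

The vacuum kernel $sR_0$ is entire in $s$. Applying Eq. (A1), with $\zeta'$ smooth and compactly supported in $(0,a)$, shows that $f$ is meromorphic near zero. ∎

### D. The Conformal Map

*Proof of Lemma 2.* The function

$$
\theta=\operatorname{arccot}\frac zr=\frac1{2i}\log\frac{z+ir}{z-ir}
$$

has real part $0$ on the two imaginary rays of $\partial\Omega_r$ and real part $3\pi/4$ on its semicircle. It maps $\Omega_r$ conformally onto the strip between these values. The map $\theta\mapsto\cot(2\theta/3)$ takes that strip onto the right half-plane, and tends to $\pm i$ at its two ends. For $\operatorname{Re}z>0$ and $|z|>r$, we have $\theta=\arctan(r/z)$, which gives the Laurent series.

On the real axis,

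$$
\Phi_r'=\frac49\,\frac{\sin^2\theta}{\sin^2(2\theta/3)} .
$$

Since $\theta\cot\theta$ decreases on $(0,\pi)$, this expression decreases with $\theta$, starting from the value $1$ at $\theta=0$. As $\theta$ decreases with $x$, the function $\Phi_r$ is convex, with $\Phi_r'\le1$. At $x=0$ we have $\theta=\pi/2$, so $\Phi_r=\kappa r$ and $\Phi_r'=16/27$. Equation (8) follows.

Finally, $\operatorname{Re}[\Phi_r(z)-z]$ is bounded and harmonic in the right half-plane. Its boundary value at $z=iy$ is zero for $|y|\ge r$, and for $|y|<r$ it is

$$
\frac{r/\sqrt3}{\cosh\!\big[\frac43\operatorname{artanh}(y/r)\big]+\frac12}.
$$

This boundary function is nonnegative, even, and nonincreasing in $|y|$. Convolution with the Poisson kernel preserves all three properties, which proves Eq. (9). ∎
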